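\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title{Lifting points on local models with regular cocharacter}
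\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the ramification needed to lift points from the special fiber of a local model, for all split reductive groups and all parahoric levels.
For an arbitrary cocharacter $\mu$, the Coxeter number suffices.
For regular $\mu$, ramification index $4$ suffices, whatever the group.
If $\mu$ pairs to at least $3$ with every simple root, then no ramification is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A local model is flat over its base, so each point of its special fiber lifts to some extension of discrete valuation rings.
Flatness does not say how ramified this extension has to be.
The node $XY=p$ of the modular curve with $\Gamma_0(p)$-level shows that ramification cannot always be avoided.

For polarized abelian varieties, questions of this kind go back at least to Norman \cite{Nor81}.
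For local models, explicit lifts are a standard tool for proving topological flatness \cite{Goe01,PR09}, but there one only has to lift points of the maximal strata.
The problem of lifting all points with bounded ramification, and without enlarging the residue field, was posed by Haines and Stroh; see \cite[Section~1.2]{Li26b}.
Li \cite{Li26a} proved that a bound exists for the Pappas--Zhu local models of split groups, by a method that gives no explicit value.
He then found the optimal bound for the minuscule models of $\GL_n$ and $\mathrm{GSp}_{2g}$ \cite{Li26b}.
At Iwahori level it is $\max\{r,n-r\}+1$ for $\GL_n$ and $\mu=(1^r,0^{n-r})$, and it is $g+1$ in the Siegel case.
In particular, it grows linearly with the rank.

In this paper we give explicit bounds for all split groups and all cocharacters, and we show that the growth disappears when the cocharacter is regular.
Local models with non-minuscule cocharacter occur as global Schubert varieties \cite{Zhu14} and as models for moduli of Breuil--Kisin modules \cite{CL18,LLHLM23}.
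In the latter setting, regular cocharacters correspond to regular Hodge--Tate weights.

\subsection*{The lifting problem}
Let $O$ be the ring of integers of a non-archimedean local field, with uniformizer $\varpi$.
Let $G$ be a split reductive group which is not a torus, and let $\mu$ be a dominant cocharacter.
For a parahoric model $\cG$, we denote by $M_{\cG,\mu}$ the local model over $O$; see Section~\ref{sec:models}.
At Iwahori level we write $M_\mu$.

By an \emph{extension} of $O$ we mean a complete discrete valuation ring $R$ with an injective local homomorphism $O\to R$.
We write $k$ for its residue field and $e$ for its ramification index.

\begin{definition}[cf.~\cite{Li26b}]
The \emph{ramification bound} $N(M_{\cG,\mu})$ is the least integer $N\geq1$ such that $M_{\cG,\mu}(R)\to M_{\cG,\mu}(k)$ is surjective for every extension $R$ with $e\geq N$.
\end{definition}

For finite $k$, such a bound passes to every $O$-scheme that has a local model diagram with target $M_{\cG,\mu}$; see \cite[Lemma~2.1]{Li26a}.

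\subsection*{Main result}
Let $\Delta$ be the set of simple roots, let $h$ be the largest Coxeter number of a simple factor of $G_\ad$, and put
\[
m(\mu)=\min_{\alpha\in\Delta}\langle\alpha,\mu\rangle .
\]
Thus $\mu$ is regular if and only if $m(\mu)\geq1$.

\begin{theorem}\label{thm:main}
For every parahoric model $\cG$, the following hold:
\begin{enumerate}
\item One has $N(M_{\cG,\mu})\leq h$.
\item If $m(\mu)\geq1$, then $N(M_{\cG,\mu})\leq4$.
\item If $m(\mu)\geq2$, then $N(M_{\cG,\mu})\leq2$.
\item If $m(\mu)\geq3$, then $N(M_{\cG,\mu})=1$.
\end{enumerate}
At Iwahori level, one has $N(M_\mu)\geq2$ whenever $\langle\alpha,\mu\rangle=1$ for some $\alpha\in\Delta$.
\end{theorem}

There is no condition on the residue characteristic or on the size of the residue field, and wildly ramified extensions are allowed.
Part (4) determines the ramification bound exactly for all $\mu$ outside a fixed neighborhood of the walls.
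We do not determine the exact value for the remaining regular $\mu$: at Iwahori level it lies in $\{1,2\}$ if $m(\mu)=2$, and in $\{2,3,4\}$ if $m(\mu)=1$.
By Li's theorem, regularity cannot be dropped in (2), and (1) is an equality at Iwahori level for $\GL_n$ and $\mu=(1,0,\dots,0)$.

Parts (3) and (4) come from a criterion for individual points, which holds for every $\mu$.
The \emph{type} of a point of $M_\mu(k)$ is the dominant cocharacter $\nu$ that indexes the $G(k\pot t)$-orbit of its image in the affine Grassmannian.

\begin{theorem}\label{thm:pointwise}
A point of $M_\mu(k)$ of type $\nu$ lifts to $M_\mu(R)$ if every $\alpha\in\Delta$ satisfies
\begin{equation}\label{eq:pointwise}
e\,\langle\alpha,\nu\rangle\geq2\qquad\text{or}\qquad\langle\alpha,\mu-\nu\rangle\geq2 .
\end{equation}
In particular, points of regular type lift to every ramified extension.
\end{theorem}

\begin{example}
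Let $G=\GL_2$ and $t=u-\varpi$.
The matrix $\left(\begin{smallmatrix}0&t\\ t^2&0\end{smallmatrix}\right)$ over $k\rpot t$ represents the node of $M_{(2,1)}$, which does not lift to $M_{(2,1)}(O)$.
The same point does lift to $M_{(3,0)}(O)$.
A lift is given by
\[
\begin{pmatrix}\varpi&t\\ u(u-2\varpi)&-\varpi t\end{pmatrix},
\]
which is upper triangular modulo $u$ and has determinant $-t^3$.
\end{example}

\subsection*{Generalized minors and polynomial loops}
We now describe the proof.
It is enough to lift points $\dot xt^\nu\dot y^{-1}$ with $x,y$ in the Weyl group.
Start with a lift over an extension of unknown ramification.
Its matrix coefficients on extremal weight vectors have poles bounded by $\mu$ along $t=0$, and this limits their vanishing along $u=0$ (Lemma~\ref{lem:test}).
Lattice conditions on extremal weight lines are used in this way by Louren\c co--Richarz--Viehmann--Wedhorn \cite{LRVW26}, who identify the resulting inequalities with Schremmer's admissibility criterion \cite{Sch24}.

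From the bound on the vanishing we produce a polynomial loop $P\in G(\Z[z])$ whose principal minors have prescribed degrees and whose value at $z=0$ lies in $\dot x^{-1}B\dot y$ (Proposition~\ref{prop:loop}).
This loop no longer depends on the extension we started from.
We multiply it by $(z-\varpi/s)^\mu$, substitute $z=u/s$ for a suitable $s\in R$, and rescale by torus elements.
The result lifts the given point up to an error in a Levi subgroup, which records the walls close to $\nu$.
The bounds in Theorem~\ref{thm:main} correspond to three ways of removing this error.

\section{Notation and recollections}

We fix notation for reductive groups in Section~\ref{sec:groups}.
In Section~\ref{sec:models}, we recall local models and reduce the lifting problem to torus fixed points.
Throughout, $R$ is an extension of $O$ with fraction field $K$, uniformizer $\pi$ and normalized valuation $\val$, so that $e=\val(\varpi)$.
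A bar denotes reduction modulo $\pi$.

\subsection{Group theoretic notation}\label{sec:groups}
We view $G$ as a Chevalley group over $\Z$, with split maximal torus $T$ and opposite Borel subgroups $B=TU$ and $B^-=TU^-$.
For $a$ in the Weyl group $W$, we fix a representative $\dot a\in G(\Z)$.
For a positive root $\beta$, let $\varphi_\beta\colon\mathrm{SL}_2\to G$ and $\xi_{\pm\beta}\colon\mathbb G_a\to G$ be the usual homomorphisms.
Let $Q^\vee$ be the coroot lattice.
We write $\lambda\leq\lambda'$ if $\lambda'-\lambda$ is a sum of positive coroots, and $r^\lambda$ for $\lambda(r)$.

The adjoint torus $T_\ad$ acts on $G$ by conjugation, denoted $\Ad$.
The cocharacter $\rho^\vee\in X_*(T_\ad)$ pairs to $1$ with all simple roots, so $1\leq\langle\beta,\rho^\vee\rangle\leq h-1$ for all $\beta>0$.
For $x,y\in W$, put
\[
B_{x,y}=\dot x^{-1}B\dot y .
\]
This closed subscheme is stable under $\Ad(T_\ad)$ and under left and right translation by $T$.

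For a standard Levi subgroup $L$, we use the notation $\Delta_L$, $W_L$, $Q_L^\vee$, $B_L$, $B_L^-$, $U_L$, $U_L^-$, and we write $2\rho_L^\vee$ for the sum of its positive coroots.
Let $V\subset U$ and $V^-\subset U^-$ be the unipotent radicals of the two parabolic subgroups $LB$ and $LB^-$.

Suppose that a ring $A$ is the direct sum of two additive subgroups $A_1$ and $A_2$, each closed under multiplication.
Let $U(A_i)$ be the subgroup of elements with root coordinates in $A_i$.
By induction on the height of roots, multiplication is a bijection
\begin{equation}\label{eq:unipotent}
U(A_1)\times U(A_2)\longrightarrow U(A).
\end{equation}
The same holds for $U^-$ and $V^-$.

The next lemma lets us work over small residue fields.

\begin{lemma}\label{lem:bruhat}
Let $a,b,c\in W$.
\begin{enumerate}
\item The group $U^-(\Z)$ meets $B(\Z)\dot aB(\Z)$.
\item If $\dot c\in B(\Omega)\dot aB(\Omega)\dot bB(\Omega)$ for some field $\Omega$, then $\dot c\in B(\Z)\dot aB(\Z)\dot bB(\Z)$.
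\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha\in\Delta$.
Each element of $B(\Z)$ is a product $b'\xi_\alpha(r)$ with $\dot s_\alpha b'\dot s_\alpha^{-1}\in B(\Z)$.
Hence
\begin{equation}\label{eq:tits}
\dot s_\alpha B(\Z)\dot a'\subset B(\Z)\dot s_\alpha\dot a'B(\Z)\qquad\text{if }s_\alpha a'>a'.
\end{equation}
A computation in $\mathrm{SL}_2$ gives $\xi_{-\alpha}(1)\in B(\Z)\dot s_\alpha B(\Z)$.
So the product of the $\xi_{-\alpha}(1)$ along a reduced word for $a$ proves (1).

For (2), we use induction on the length of $a$, the case $a=1$ being clear.
Write $a=s_\alpha a'>a'$.
There is $c'\in W$ with $\dot c'\in B\dot a'B\dot bB$ and $\dot c\in B\dot s_\alpha B\dot c'B$ over $\Omega$.
The first relation holds over $\Z$ by induction.
The second one forces $c=s_\alpha c'$, or else $c=c'>s_\alpha c'$, in which case $\xi_{-\alpha}(1)\dot c'\in\dot c'U(\Z)$.
So it also holds over $\Z$, and we conclude by \eqref{eq:tits}.
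\end{proof}

\subsection{Local models}\label{sec:models}
We recall the construction of \cite{PZ13,Zhu14} for split groups.
Put $t=u-\varpi\in O[u]$.
An element of $G(K\rpot t)$ is \emph{bounded by $\mu$} if it lies in $G(K\pot t)t^\lambda G(K\pot t)$ for some dominant $\lambda\leq\mu$.
We use two standard facts.
Bounds add under multiplication, and an element of $L(K\rpot t)$ which is bounded by $\mu$ for a standard Levi subgroup $L$ is bounded by $\mu$ for $G$.

Let $\cI$ be the smooth affine $O[u]$-group scheme obtained by dilating $G$ along $B$ in the fiber $u=0$.
Its affine Grassmannian along $t=0$ is an ind-projective $O$-ind-scheme.
The generic fiber is the affine Grassmannian of $G$, and the special fiber is the affine flag variety.
The local model $M_\mu$ is the schematic closure of the Schubert variety for $\mu$ in the generic fiber.

Since $\cI$ is smooth with split solvable fiber at the closed point of $\operatorname{Spec}R\pot t$, all $\cI$-torsors over $R\pot t$ are trivial.
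Note that $R\pot t=R\pot u$ and $R\rpot t/(u)=K$.
Therefore
\begin{equation}\label{eq:points}
M_\mu(R)=\bigl\{g\in G(R\rpot t)\ \big|\ g|_{u=0}\in B(K),\ g\text{ is bounded by }\mu\bigr\}\big/\,\cI(R\pot t).
\end{equation}
The group $\cI(R\pot t)$ acts on $M_\mu(R)$, and it surjects onto the Iwahori subgroup $\cI(k\pot t)$.

After conjugation, we may assume that a given parahoric contains the Iwahori.
The model $M_{\cG,\mu}$ is then defined in the same way, and there is an equivariant proper map $M_\mu\to M_{\cG,\mu}$.
It is an isomorphism on generic fibers, hence surjective.

We call a triple $(x,\nu,y)$, with $x,y\in W$ and $\nu\in X_*(T)$ dominant, \emph{admissible} if the point $\dot xt^\nu\dot y^{-1}$ lies in the special fiber of $M_\mu$.
We say that the triple \emph{lifts} if this point lifts to $M_\mu(R)$.
The point does not change if we replace $(x,y)$ by $(xa,ya)$ with $a\nu=\nu$.

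\begin{lemma}\label{lem:reduction}
\begin{enumerate}
\item If all admissible triples with middle entry $\nu$ lift, then all points of $M_\mu(k)$ of type $\nu$ lift.
\item If all admissible triples lift, then $M_{\cG,\mu}(R)\to M_{\cG,\mu}(k)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $k$-point of a partial affine flag variety is an $\cI(k\pot t)$-translate of a $T$-fixed point, and the translating element lifts to $\cI(R\pot t)$.
This proves (1), and reduces (2) to $T$-fixed points.
The fiber of $M_\mu\to M_{\cG,\mu}$ over such a point is non-empty, proper and $T$-stable.
So it contains a $T$-fixed point, which is given by an admissible triple.
\end{proof}

\section{Polynomial loops}

The goal of this section is Proposition~\ref{prop:loop}, which attaches a polynomial loop over $\Z$ to an admissible triple.

\subsection{Vanishing of generalized minors}
For a dominant character $\chi$, let $v_\chi$ be a highest weight generator of the Weyl module over $\Z$.
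Let $D_\chi\in\Z[G]$ be the function that sends $g$ to the coefficient of $v_\chi$ in $g^{-1}v_\chi$.
It is left $U$-invariant and right $U^-$-invariant, and it restricts to $\chi^{-1}$ on $T$.
If $\chi$ is strictly dominant, then the big cell $UTU^-$ is the locus where $D_\chi$ is invertible.

Let $\Omega$ be an algebraically closed field.
By an \emph{arc} we mean an element $\gamma\in G(\Omega\pot u)$ that lies in the big cell over $\Omega\rpot u$.
Its \emph{order} is the cocharacter $d(\gamma)$ with
\[
\ord_uD_\chi(\gamma)=\langle\chi,d(\gamma)\rangle\qquad\text{for all dominant }\chi .
\]
Equivalently, the torus component of $\gamma$ lies in $u^{-d(\gamma)}T(\Omega\pot u)$.
We have $d(\gamma)\in Q^\vee$, because $\gamma$ and its two unipotent components have trivial class in $\pi_1(G)$.

The following lemma is a form of the test on extremal weight lines from \cite[Section~8]{LRVW26}.
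We need only its elementary direction.

\begin{lemma}\label{lem:test}
Let $(x,\nu,y)$ be admissible.
Then, for some $\Omega$, there is an arc $\gamma$ with $\gamma(0)\in B_{x,y}(\Omega)$ and $d(\gamma)\leq\mu-\nu$.
\end{lemma}
\begin{proof}
As $M_\mu$ is flat and of finite type, the triple lifts over some extension $R'$.
By \eqref{eq:points}, we obtain $\gamma\in G(R'\rpot t)$ which is bounded by $\mu$, reduces to $t^\nu$, and lies in $B_{x,y}$ at $u=0$.
The class in $\pi_1(G)$ is constant in families, so $\mu-\nu\in Q^\vee$.

By boundedness, the element $t^{\langle\chi,\mu\rangle}D_\chi(\gamma)$ lies in $R'\pot t=R'\pot u$.
It reduces to $u^{\langle\chi,\mu-\nu\rangle}$.
Hence it is non-zero, and its order in $u$ is at most $\langle\chi,\mu-\nu\rangle$.
Let $\Omega$ be an algebraic closure of the fraction field of $R'$.
Since $t$ is a unit in $\Omega\pot u$, we may view $\gamma$ as an arc, and it has the required properties.
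\end{proof}

If $y$ is allowed to move in a coset of $W_L$, the order can be lowered in the directions of $L$.
This is a local analogue of the Peterson--Woodward lift of degrees \cite{Woo05}.

\begin{lemma}\label{lem:levi}
Let $(x,\nu,y)$ be admissible, let $L$ be a standard Levi subgroup, and let $d\in\mu-\nu+Q_L^\vee$ be dominant for $L$.
Then there are $a\in W_L$ and an arc $\gamma'$ with
\[
\gamma'(0)\in B\cdot B_{x,ya}\cdot B^-\qquad\text{and}\qquad d(\gamma')\leq d .
\]
\end{lemma}
\begin{proof}
Take $\gamma$ as in Lemma~\ref{lem:test}, and write $\gamma=v_+lv_-$ in $V\cdot L\cdot V^-$ over $\Omega\rpot u$.
Let $I_L\subset L(\Omega\pot u)$ be the Iwahori subgroup defined by $B_L$.
For $(i,j)\in I_L\times L(\Omega\pot u)$, we have $D_\chi(i\gamma j)=D_\chi(ilj)$.

The closure of the $I_L$-orbit of $l$ in the affine Grassmannian of $L$ is a Schubert variety.
It contains the zero-dimensional Schubert cell of its connected component.
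That cell is a point $u^{-\delta}$, where $\delta\in d(\gamma)+Q_L^\vee$ pairs to $0$ or $\pm1$ with all roots of $L$.
For fixed $\chi$, the condition
\[
\ord_uD_\chi(l'j)>\langle\chi,\delta\rangle\quad\text{for all }j\in L(\Omega\pot u)
\]
is closed on points $l'$ of the affine Grassmannian, and it fails at $u^{-\delta}$.
Hence $\ord_uD_\chi(ilj)\leq\langle\chi,\delta\rangle$ holds on a non-empty open set of pairs $(i,j)$.
The space of pairs is irreducible, so one pair works for a finite set of generators of the monoid of dominant characters.
For this pair, $\gamma'=i\gamma j$ is an arc with $d(\gamma')\leq\delta$.

Write $\mu-\nu-d(\gamma)$ as a sum of simple coroots, and let $\varepsilon$ be the sum of those terms that are not coroots of $L$.
Then $d-\varepsilon$ is dominant for $L$ and lies in $\delta+Q_L^\vee$.
As $\delta$ is minuscule for $L$, we get $\delta\leq d-\varepsilon\leq d$.

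Finally, $\gamma'(0)\in B\cdot B_{x,y}\cdot L$, and $L$ is the union of the double cosets $(L\cap B_{y,y})\dot aB_L^-$ for $a\in W_L$.
\end{proof}

The next step is the degeneration argument of Fulton--Woodward \cite{FW04}.

\begin{lemma}\label{lem:chain}
Let $\gamma$ be an arc, and let $c\in W$ be such that $\gamma(0)\in B\dot cB^-$.
Then $c=s_{\beta_1}\cdots s_{\beta_r}$ for positive roots $\beta_i$ with $\beta_1^\vee+\dots+\beta_r^\vee\leq d(\gamma)$.
\end{lemma}
\begin{proof}
Multiplying by constants, we may assume $\gamma(0)=\dot c$.
Write $\gamma=n_+\theta n_-$ in the big cell.
By \eqref{eq:unipotent}, after left multiplication by an element of $U(u\Omega\pot u)$ we have $n_+\in U(\Omega[u^{-1}])$.
Then $n_+B^-$ defines a morphism $\phi\colon\mathbb P^1\to G/B^-$ with $\phi(0)=\dot cB^-$ and $\phi(\infty)\in UB^-/B^-$.
If $\phi$ is constant, then $c=1$ and we are done.

Let $v$ be a lowest weight vector of weight $-\chi$.
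The vector $n_+v=\chi(\theta)\gamma v$ has a pole of order $\langle\chi,d(\gamma)\rangle$ at $0$, and no other zeros or poles.
So $\phi$ has degree $d(\gamma)$.

Take the limit of the cycle $\phi_*[\mathbb P^1]$ under a cocharacter that contracts $U$.
Then take a $T$-fixed point in the closure of the $T$-orbit of this limit in the Chow variety.
We obtain a connected, $T$-stable, effective cycle of degree $d(\gamma)$ through $B^-$ and $\dot cB^-$.
Each of its components joins two points $\dot aB^-$ and $\dot a\dot s_\beta B^-$ with $\beta>0$, and has degree $\beta^\vee$.
A shortest chain of components from $B^-$ to $\dot cB^-$ gives the factorization.
\end{proof}

\subsection{Gauss decomposition at infinity}
Let $A$ be a ring and $\lambda\in X_*(T)$.
Define subsets of $G(A\rpot{z^{-1}})$ by
\begin{align*}
\cW_\lambda(A)&=U(A\pot{z^{-1}})\cdot z^\lambda T(A\pot{z^{-1}})\cdot U^-(A\pot{z^{-1}}),\\
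\cW'_\lambda(A)&=U(A\rpot{z^{-1}})\cdot z^\lambda T(A\pot{z^{-1}})\cdot U^-(A\rpot{z^{-1}}).
\end{align*}
We write their elements as $f=n_+z^\lambda\theta n_-$.
The factors are unique.
These sets are variants of the generalized slices of \cite{BFN19}, and the following lemma is a version of the multiplication of slices in \cite{BFN19,FKPRW18}.

\begin{lemma}\label{lem:slices}
\begin{enumerate}
\item For $f\in\cW'_\lambda(A)$, there are unique $b_+\in U(zA[z])$ and $b_-\in U^-(zA[z])$ such that $f^\natural:=b_+fb_-$ lies in $\cW_\lambda(A)$.
The formation of $f^\natural$ commutes with base change.
\item Let $f=n_+z^\lambda\theta n_-\in\cW_\lambda(A)$, $f'=n'_+z^{\lambda'}\theta'n'_-\in\cW_{\lambda'}(A)$ and $\kappa\in G(A)$.
If $n_-(\infty)\,\kappa\,n'_+(\infty)$ is an $A$-point of the big cell, then $f\kappa f'\in\cW'_{\lambda+\lambda'}(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is \eqref{eq:unipotent} for $A\rpot{z^{-1}}=zA[z]\oplus A\pot{z^{-1}}$.
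In (2), each $D_\chi(n_-\kappa n'_+)$ is a unit in $A\pot{z^{-1}}$, so $n_-\kappa n'_+\in\cW_0(A)$.
Now move its factor in $U$ to the left of $z^\lambda\theta$, and its factor in $U^-$ to the right of $z^{\lambda'}\theta'$.
\end{proof}

Since $b_\pm$ are polynomial with $b_\pm(0)=1$, passing from $f$ to $f^\natural$ changes neither the value at $z=0$ nor the bounds at finite points.

\begin{proposition}\label{prop:loop}
Let $(x,\nu,y)$ be admissible, let $L$ be a standard Levi subgroup, and let $d\in\mu-\nu+Q_L^\vee$ be dominant for $L$.
Then there are $a\in W_L$ and
\[
P\in G(\Z[z])\cap\cW_{-d}(\Z)\qquad\text{with}\qquad P(0)\in B_{x,ya}(\Z).
\]
In particular, for $L=T$ we obtain $P\in G(\Z[z])\cap\cW_{\nu-\mu}(\Z)$ with $P(0)\in B_{x,y}(\Z)$.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:levi} and~\ref{lem:chain} give $a\in W_L$ and $c=s_{\beta_1}\cdots s_{\beta_r}$ such that $\sum_i\beta_i^\vee\leq d$ and $\dot c\in B\cdot B_{x,ya}\cdot B^-$ over some field.
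Multiplying on the right by the longest element of $W$ and applying Lemma~\ref{lem:bruhat}(2), we see that the last relation holds over $\Z$.
The set $\cW_{-d}(\Z)$ is stable under $B(\Z)$ on the left and under $B^-(\Z)$ on the right.
So it suffices to find $P\in G(\Z[z])\cap\cW_{-d}(\Z)$ with $P(0)\in\dot cB^-(\Z)$.

For $\beta>0$, consider the following elements of $G(\Z[z])\cap\cW_{-\beta^\vee}(\Z)$:
\begin{align*}
A_\beta&=\varphi_\beta\begin{pmatrix}0&1\\-1&z\end{pmatrix}
=\xi_\beta(z^{-1})\,z^{-\beta^\vee}\,\xi_{-\beta}(-z^{-1}),\\
C_\beta&=\varphi_\beta\begin{pmatrix}1-z&z\\-z&1+z\end{pmatrix}
=\xi_\beta\bigl(\tfrac z{1+z}\bigr)\,(1+z)^{-\beta^\vee}\,\xi_{-\beta}\bigl(\tfrac{-z}{1+z}\bigr).
\end{align*}
Note that $A_\beta(0)$ represents $s_\beta$, and $C_\beta(0)=1$.

Start with $P=1$, and replace $P$ by $(PA_{\beta_i})^\natural$ for $i=1,\dots,r$.
Lemma~\ref{lem:slices}(2) applies because the left factor of $A_{\beta_i}$ is trivial at infinity.
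We arrive at $P\in\cW_{-\sum\beta_i^\vee}(\Z)$ with $P(0)\in\dot cT(\Z)$.

Now write $d-\sum\beta_i^\vee$ as a sum of simple coroots.
For each term $\alpha^\vee$, replace $P$ by $(P\,n_-(\infty)^{-1}C_\alpha)^\natural$, where $n_-$ is the right factor of $P$.
Again Lemma~\ref{lem:slices}(2) applies, and $P(0)$ stays in $\dot cB^-(\Z)$.
\end{proof}

\section{From loops to lifts}

We explain how a loop in the variable $z$ gives an $R$-point of $M_\mu$, and we deduce the bound by the Coxeter number.
Fix an admissible triple $(x,\nu,y)$.

\subsection{Rescaling}
Let $\cE$ be the $\pi$-adic completion of $R[t^{\pm1}]$.
The element $u=t+\varpi$ is a unit in $\cE$.
Let $s\in\pi R$ be a divisor of $\varpi$.
The substitution $z=u/s$ defines a homomorphism $R\rpot{z^{-1}}\to\cE[\pi^{-1}]$.
It sends $r\in R\pot{z^{-1}}$ to an element of $r(\infty)+s\cE$.

For $\eta\in X_*(T_\ad)$ and $f\in G(R\rpot{z^{-1}})$, put
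\[
f^{s,\eta}=\Ad(\pi^{-\eta})\bigl(s^\nu f(u/s)\bigr)\in G(\cE[\pi^{-1}]).
\]
If $f=n_+z^\nu\theta n_-\in\cW_\nu(R)$, then
\begin{equation}\label{eq:rescale}
f^{s,\eta}=\Ad(s^\nu\pi^{-\eta})(n_+)\cdot u^\nu\theta\cdot\Ad(\pi^{-\eta})(n_-).
\end{equation}
Here, for $\beta>0$, the $\beta$-coordinate of $n_+$ is multiplied by a scalar of valuation $\langle\beta,\val(s)\nu-\eta\rangle$.
The $(-\beta)$-coordinate of $n_-$ is multiplied by a scalar of valuation $\langle\beta,\eta\rangle$.

\begin{lemma}\label{lem:lift}
Let $c=\varpi/s$ and $f\in G(R[z,(z-c)^{-1}])$.
The triple $(x,\nu,y)$ lifts if the following conditions hold:
\begin{enumerate}
\item One has $f(0)\in B_{x,y}(K)$.
\item The image of $f$ in $G(K\rpot{z-c})$ is bounded by $\mu$.
\item The element $f^{s,\eta}$ lies in $G(\cE)$, and its reduction lies in $t^\nu T(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $z-c=t/s$, the element $g=f^{s,\eta}$ is defined over $K[t^{\pm1}]$.
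By (3), it is defined over $K[t^{\pm1}]\cap\cE=R[t^{\pm1}]$.
By (1) and (2), the element $\dot xg\dot y^{-1}$ defines a point of \eqref{eq:points}.
This point reduces to $\dot xt^\nu\dot y^{-1}$ by (3).
\end{proof}

\begin{lemma}\label{lem:error}
Assume that $\eta$ and $\eta'=\val(s)\nu-\eta$ are dominant, and that every simple root orthogonal to $\eta'$ is orthogonal to $\nu$.
Let $L$ be the centralizer of $\eta$, and let $f\in\cW_\nu(R)$.
Then $f^{s,\eta}$ lies in $G(\cE)$ and reduces to $t^\nu\,\epsilon(f)$ for an element $\epsilon(f)\in L(k)$.
For fixed $s$ and $\eta$, this element depends only on $\bar f$.
\end{lemma}
\begin{proof}
All three factors in \eqref{eq:rescale} are integral, and their reductions are determined by $\bar n_+(\infty)$, $\bar\theta(\infty)$ and $\bar n_-(\infty)$.
The last factor reduces to an element of $L(k)$.
The first one reduces to a $k$-point of the centralizer of $\eta'$.
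By assumption, this group centralizes $\nu$, and hence also $\eta$.
\end{proof}

\subsection{Arbitrary cocharacters}
The first way to remove the error is to take $\eta$ non-dominant.

\begin{proposition}\label{prop:coxeter}
If $e\geq h$, then $(x,\nu,y)$ lifts.
\end{proposition}
\begin{proof}
Let $L$ be the centralizer of $\nu$.
Replacing $(x,y)$ by $(xa,ya)$ for a suitable $a\in W_L$, we may assume $B_L^-\subset B_{y,y}$.
Take $P\in\cW_{\nu-\mu}(\Z)$ as in the last assertion of Proposition~\ref{prop:loop}.
Choose $l\in U_L^-(\Z)$ such that
\[
f=\bigl(P\,(z-1)^\mu\bigr)^\natural\,l=n_+z^\nu\theta n_-
\]
satisfies $n_-(\infty)\in V^-(\Z)$.
Put $s=\varpi$ and $\eta=e\nu-\rho^\vee$.
Conditions (1) and (2) of Lemma~\ref{lem:lift} hold by construction.

To check (3), let $\beta>0$.
In \eqref{eq:rescale}, the $\beta$-coordinate is multiplied by a scalar of valuation $\langle\beta,\rho^\vee\rangle\geq1$.
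The $(-\beta)$-coordinate is multiplied by a scalar of valuation $e\langle\beta,\nu\rangle-\langle\beta,\rho^\vee\rangle$.
If $\beta$ is not a root of $L$, this is at least $e-(h-1)\geq1$.
If $\beta$ is a root of $L$, it is at least $-(h-1)$, while the coordinate vanishes at infinity and so maps into $\varpi\cE$.
Thus both unipotent factors in \eqref{eq:rescale} are integral and reduce to $1$.
\end{proof}

\section{Correcting the error inside a Levi subgroup}

We prove Theorem~\ref{thm:pointwise} in Section~\ref{sec:pointwise}, by cancelling $\epsilon(f)$ with a loop in $L$.
This costs $2\rho_L^\vee$ in the bound.
In Section~\ref{sec:regular}, we use two further units of ramification instead.

\subsection{Proof of Theorem~\ref{thm:pointwise}}\label{sec:pointwise}

\begin{lemma}\label{lem:psi}
Let $L$ be a standard Levi subgroup, and let $B'\supset T$ be a Borel subgroup of $L$.
Let $l_0\in L(R)$ and $l_\infty\in L(k)$.
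Then there is $\psi\in L(R[(z-1)^{-1}])$, bounded by $2\rho_L^\vee$ at $z=1$, such that $\psi(0)\in l_0B'(R)$ and $\psi(\infty)$ reduces to $l_\infty$.
\end{lemma}
\begin{proof}
Let $U'$ be the unipotent radical of the Borel subgroup of $L$ opposite to $B'$.
Lemma~\ref{lem:bruhat}(1) and the Bruhat decomposition give $L(k)=B'(k)U'(k)B'(k)$.
So there are $b_1,b_2\in B'(R)$ and $n\in U'(R)$ such that $l_0b_1n^{-1}b_2$ reduces to $l_\infty$.

Let $\rho'$ be half the sum of the $B'$-positive coroots, viewed as a cocharacter of $L_\ad$.
Put $n(z)=\Ad((1-z)^{\rho'})(n)$.
This is a polynomial in $(z-1)^{-1}$ with $n(0)=n$ and $n(\infty)=1$.
Its image in $L_\ad$ is a product of two loops bounded by $\rho_L^\vee$.
Being unipotent, $n(z)$ has trivial class in $\pi_1(L)$, so it is bounded by $2\rho_L^\vee$.
Now take $\psi=l_0b_1n^{-1}n(z)b_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
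By Lemma~\ref{lem:reduction}(1), we have to lift an admissible triple $(x,\nu,y)$ that satisfies \eqref{eq:pointwise}.
Define a standard Levi subgroup $L$ by
\[
\Delta_L=\{\alpha\in\Delta\mid e\langle\alpha,\nu\rangle\leq1\}.
\]
Let $s=\varpi$, and let $\eta$ pair to $0$ with $\Delta_L$ and to $1$ with the other simple roots.
Then $e\nu-\eta$ is dominant, and it is orthogonal to the same simple roots as $\nu$.
So Lemma~\ref{lem:error} applies.

Put $\lambda=\mu-2\rho_L^\vee$ and $d=\lambda-\nu$.
By \eqref{eq:pointwise}, the cocharacter $d$ is dominant for $L$, and hence so is $\lambda$.
Take $a\in W_L$ and $P\in\cW_{-d}(\Z)$ as in Proposition~\ref{prop:loop}.
Right multiplication by $(z-1)^\lambda$ does not change the left factor of $P$.
Therefore
\[
f_0=\bigl(P\,(z-1)^\lambda\bigr)^\natural=P\,(z-1)^\lambda\,b_L\,b_V\in\cW_\nu(\Z)
\]
with $b_L\in U_L^-(z\Z[z])$ and $b_V\in V^-(z\Z[z])$.

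Let $\psi$ be given by Lemma~\ref{lem:psi} for $B'=L\cap B_{y,y}$, $l_0=\dot a^{-1}$ and $l_\infty=\epsilon(f_0)^{-1}$.
Let $J\subset R[(z-1)^{-1}]$ be the ideal of functions that vanish at $z=0$.
Then $R[z,(z-1)^{-1}]=R[z]\oplus J$.
By \eqref{eq:unipotent}, we can write $\psi^{-1}b_V\psi=b'n^{-1}$ with $b'\in V^-(R[z])$ and $n\in V^-(J)$.
Set
\begin{equation}\label{eq:corrected}
f=f_0\,\psi\,n=P\cdot\bigl((z-1)^\lambda\,b_L\,\psi\bigr)\cdot b' .
\end{equation}
We check the three conditions of Lemma~\ref{lem:lift}.

First, $f(0)=P(0)(-1)^\lambda\psi(0)$ lies in $B_{x,ya}\,\dot a^{-1}B'=B_{x,y}$.

Second, the middle factor on the right of \eqref{eq:corrected} is a loop in $L$ which is bounded by $\lambda+2\rho_L^\vee=\mu$ at $z=1$.
The outer factors are polynomial, so $f$ is bounded by $\mu$.

Third, $\eta$ centralizes $L$, so
\[
f^{s,\eta}=f_0^{s,\eta}\cdot\psi(u/s)\cdot\Ad(\pi^{-\eta})\bigl(n(u/s)\bigr).
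\]
Both $\psi$ and $n$ are defined over $R\pot{z^{-1}}$, and $\Ad(\pi^{-\eta})$ contracts $V^-$.
Hence the three factors are integral, and they reduce to $t^\nu\epsilon(f_0)$, $\epsilon(f_0)^{-1}$ and $1$.
\end{proof}

\subsection{Regular cocharacters}\label{sec:regular}

\begin{lemma}\label{lem:kappa}
Assume that $\mu$ is regular.
Let $L$ be a standard Levi subgroup, let $l\in L(k)$, and let $r\in R$ be non-zero with $\val(r)\geq2$.
Then there are $\kappa_1,\kappa_2\in L(R)$ with
\[
\bar\kappa_1=1,\qquad\bar\kappa_2=l,\qquad\kappa_1\,r^\mu\,\kappa_2\in B_L^-(K).
\]
\end{lemma}
\begin{proof}
By the Bruhat decomposition, $l$ is the reduction of a product $n_0\dot ab$ with $n_0\in U_L(R)$, $a\in W_L$ and $b\in B_L^-(R)$.
Lemma~\ref{lem:bruhat}(1), applied to $L$ and its Borel subgroup $B_L^-$, gives $n_1\in U_L^-(\Z)$ and $n_2\in U_L(\Z)$ with $n_1\dot a\in n_2B_L^-(\Z)$.

Put $\sigma=\Ad(\pi^{-\rho^\vee})$.
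The element $\sigma(n_1)$ is integral and reduces to $1$.
So $\kappa_2=n_0\,\sigma(n_1)\,\dot a\,b$ is a lift of $l$.
Since $\sigma(\dot a)\in\dot aT(K)$, we have
\[
\kappa_2\in nB_L^-(K),\qquad\text{where }n=n_0\,\sigma(n_2)\in\sigma(U_L(R)).
\]
Take $\kappa_1=\Ad(r^\mu)(n^{-1})$.
Then $\kappa_1r^\mu\kappa_2\in B_L^-(K)$.
As $\mu$ is regular, $\langle\beta,\mu\rangle\geq\langle\beta,\rho^\vee\rangle$ for all $\beta>0$.
Hence the $\beta$-coordinate of $\kappa_1$ has valuation at least $\langle\beta,2\mu-\rho^\vee\rangle\geq1$.
\end{proof}

\begin{proposition}\label{prop:regular}
If $\mu$ is regular and $e\geq4$, then every admissible triple $(x,\nu,y)$ lifts.
\end{proposition}
\begin{proof}
Let $L$ be the centralizer of $\nu$.
As in the proof of Proposition~\ref{prop:coxeter}, we may assume $B_L^-\subset B_{y,y}$, and we take $P\in G(\Z[z])\cap\cW_{\nu-\mu}(\Z)$ with $P(0)\in B_{x,y}(\Z)$.
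Put $s=\pi^2$ and $\eta=\nu$, so that Lemma~\ref{lem:error} applies.
The element $c=\varpi/s$ has valuation $e-2\geq2$.

For every $\kappa_1\in L(R)$ with $\bar\kappa_1=1$, Lemma~\ref{lem:slices} gives an element
\[
f_0=\bigl(P\,\kappa_1\,(z-c)^\mu\bigr)^\natural\in\cW_\nu(R).
\]
Its reduction is $(\bar Pz^\mu)^\natural$.
Hence $\epsilon=\epsilon(f_0)\in L(k)$ does not depend on $\kappa_1$.
We may therefore choose $\kappa_1$ and $\kappa_2$ by Lemma~\ref{lem:kappa} for $l=\epsilon^{-1}$ and $r=-c$.

Put $f=f_0\kappa_2$.
Then
\[
f(0)=P(0)\,\kappa_1(-c)^\mu\kappa_2\in B_{x,y}(K)\,B_L^-(K)=B_{x,y}(K).
\]
The loop $f$ lies in $G(R[z])(z-c)^\mu G(R[z])$, so it is bounded by $\mu$.
Finally, $f^{s,\eta}=f_0^{s,\eta}\kappa_2$ is integral and reduces to $t^\nu$.
We conclude by Lemma~\ref{lem:lift}.
\end{proof}

\section{Proof of the main theorem}

It remains to exhibit a point that needs ramification, and to collect the results.

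\begin{proposition}\label{prop:lower}
Let $\alpha\in\Delta$ satisfy $\langle\alpha,\mu\rangle=1$.
Then $(s_\alpha,\mu,1)$ is admissible, and it does not lift to $M_\mu(O)$.
\end{proposition}
\begin{proof}
Over $O[r]$ with $r^2=\varpi$, consider $\xi_\alpha(r)\,t^\mu\,\xi_{-\alpha}(r)$.
It reduces to $t^\mu$, and its value at $u=0$ is $\xi_\alpha(r)\xi_{-\alpha}(-r^{-1})(-\varpi)^\mu\in\dot s_\alpha B$.
So the triple is admissible.

Suppose that it lifts over $O$.
Then there is $g\in G(O\rpot t)$, bounded by $\mu$, with $\bar g=t^\mu$ and $g|_{u=0}\in\dot s_\alpha B$.
The orbit of $t^\mu$ is open in the Schubert scheme for $\mu$ in the affine Grassmannian of $G$ over $O$, and the orbit map is formally smooth.
Hence $g=g_1t^\mu g_2$ with $g_1,g_2\in G(O\pot t)$ reducing to $1$.
Setting $u=0$, we obtain $\kappa_1,\kappa_2\in G(O)$ reducing to $1$ with $\kappa_1(-\varpi)^\mu\kappa_2\in\dot s_\alpha B$.

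Let $\chi$ be a dominant character with $n=\langle\chi,\alpha^\vee\rangle>0$.
The vectors $(-\varpi)^\mu\kappa_2v_\chi$ and $\kappa_1^{-1}\dot s_\alpha v_\chi$ are proportional.
For each of them, divide the coefficient of $\dot s_\alpha v_\chi$ by the coefficient of $v_\chi$.
For the first vector, the quotient is $\pm(b/\varpi)^n\in O$, where $b\in\varpi O$ is the $(-\alpha)$-coordinate of $\kappa_2\in U^-(O)B(O)$.
For the second vector, the numerator is a unit and the denominator lies in $\varpi O$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}(2), the upper bounds follow once all admissible triples lift.
Parts (1) and (2) are Propositions~\ref{prop:coxeter} and~\ref{prop:regular}.

For (3) and (4), we verify \eqref{eq:pointwise}.
Let $\alpha\in\Delta$ satisfy $e\langle\alpha,\nu\rangle\leq1$.
If $e\geq2$ and $m(\mu)\geq2$, then $\langle\alpha,\nu\rangle=0$, so $\langle\alpha,\mu-\nu\rangle\geq2$.
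If $m(\mu)\geq3$, then $\langle\alpha,\mu-\nu\rangle\geq2$ for every $e$.
In both cases Theorem~\ref{thm:pointwise} applies.

The last assertion is Proposition~\ref{prop:lower}.
\end{proof}

\end{document}
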